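\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Classification of Effective
\medskip\\
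$SU_n$-Actions on Complex $n$-dimensional Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
Isaev and Kruzhilin found all connected complex manifolds of dimension $n\ge2$ on which $SU_n$ acts effectively by biholomorphic maps. We derive their classification from that of circle actions on Riemann surfaces.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Throughout the paper $M$ is a connected complex manifold of dimension $n\ge2$ with a real-analytic action of $SU_n$ by biholomorphic maps. The action is assumed to be {\it effective}: only the identity acts trivially. A map $f$ between manifolds with $SU_n$-actions is {\it equivariant} if $f(gp)=gf(p)$, and {\it antiequivariant} if $f(gp)=\overline g f(p)$. Thus an antiequivariant map is one that becomes equivariant when the action on its source is replaced by the {\it conjugate action} $(g,p)\mapsto\overline g p$.

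All such manifolds were listed by Isaev and Kruzhilin \cite{IK2}, following their work \cite{IK1} on $U_n$. Their method is to determine the orbits and then glue them together. It draws on the structure theory of algebraic groups, on descriptions of large subgroups of $U_n$, on the gluing procedure of \cite{IK1} and, when there is a fixed point, on the characterization theorems of \cite{GK} and \cite{BDK}. The case $n=2$ requires in addition the classification of invariant CR-structures on $S^3$, Chern--Moser normal forms, and Rossi's theorem \cite{Ro} that the non-standard structures bound no Stein space. Related classifications are due to Mabuchi \cite{M}, for algebraic actions of $SL_n(\CC)$ on smooth complete $n$-folds, and to Huckleberry and Isaev \cite{HI}, whose dimension assumptions exclude the present case.

Here we prove the full classification, including its equivariance statement, without any of these results. Instead of gluing orbits, we map $M$ onto $\CP^{n-1}$ and recover it from a single fiber.

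In Section 1 we show that at a generic point the isotropy algebra of the complexified action preserves a line in $\CC^n$, possibly after passing to the conjugate action. There is one such line, or at most two if $n=2$ (Proposition \ref{cover}).

Section 2 treats manifolds that have an equivariant holomorphic map to $\CP^{n-1}$ (Theorem \ref{fibered}). The fiber is a Riemann surface with a circle action. For $n=2$ it also carries a vector field $c\,w^{-1}\partial/\partial w$, and Rossi's non-standard complex structure is the case $c\ne0$.

In Section 3 we use the invariant lines to construct such a map for every action without fixed points (Proposition \ref{exists}). This classifies these actions and their orbits at once (Theorem \ref{main}). The case of a fixed point follows by blowing up, and is therefore left to Section 4 (Theorem \ref{fixed}). Together, the two theorems contain Proposition 1.1 and Theorems 2.3, 3.2 and 3.6 of \cite{IK2}, in the numbering of the arXiv version.

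Several ideas are borrowed. Complexifying the action, using the center to rule out exceptional homogeneous spaces, and removing points of indeterminacy by equivariance all come from \cite{IK2}, whose authors credit Huckleberry with much of their approach. An invariant family of curves also appears there, in the last step of the proof. Recovering an action from a one-dimensional fiber over projective space has a real counterpart in the work of Fisher and Melnick \cite{FM} on $SL_n(\RR)$, $n\ge3$. The inequality $k(n-k)\le n$ for invariant subspaces is used in their account of the orbit classification of Cairns and Ghys \cite{CG}. The ideal in the proof of Lemma \ref{reducible} is a standard device from the theory of reductive homogeneous spaces. The outside results that we need are classical, and are stated as (A)--(D) where they are first used.

\section{Description of Isotropy Algebras}

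Let $\fg:=\mathfrak{sl}_n(\CC)$ and let $Z$ be the center of $SU_n$. For $A\in\mathfrak{su}_n$ put $A_M(p):=\frac{d}{dt}\big|_{t=0}\exp(tA)p$. Extending by complex linearity, we obtain a holomorphic vector field $A_M$ for every $A\in\fg$, and
\begin{equation}
dg\,(A_M(p))=(gAg^{-1})_M(gp)\label{ad}
\end{equation}
for $g\in SU_n$. These fields generate a local holomorphic action of $SL_n(\CC)$, for which (\ref{ad}) holds when $g$ is close to the identity. An equivariant holomorphic map $M\to M'$ takes $A_M$ to $A_{M'}$. The {\it isotropy algebra}
$$
\fj_p:=\{A\in\fg: A_M(p)=0\}
$$
is a complex subalgebra of codimension at most $n$. We call $p$ {\it regular} if the codimension equals $n$, that is, if the vectors $A_M(p)$ fill $T_p(M)$. The set of regular points is denoted by $M^0$.

We will use the following facts.
\smallskip

\noindent(A) {\sl A non-zero complex subalgebra of $\mathfrak{sl}_n(\CC)$ that is irreducible on $\CC^n$ is semisimple. Finite-dimensional representations of a semisimple Lie algebra are completely reducible} (\cite{H}, 19.1 and 6.3).
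\smallskip

\noindent(B) {\sl A compact group of biholomorphic maps with a common fixed point acts linearly in suitable holomorphic coordinates centered at that point} (Cartan, Bochner; see \cite{A}, Chapter 2). In particular, by the identity theorem, the isotropy subgroup of $p$ in $SU_n$ acts faithfully on $T_p(M)$.
\smallskip

For a subspace $V\subset\CC^n$ of dimension $k$, $0<k<n$, set $\fp_V:=\{A\in\fg:AV\subset V\}$. Then $\codim\fp_V=k(n-k)\ge n-1$, with equality only for lines and hyperplanes. Allowing $V=W$, we have:
\begin{equation}
\hbox{if $V\subset W$ and $\fp_V\cap\fp_W\subset\fj_p$, then $Z$ fixes $p$.}\label{torus}
\end{equation}
Indeed, $\fj_p$ then contains all elements of $\fg$ that are diagonal in an orthonormal basis adapted to $V$ and $W$. Hence $p$ is fixed by a maximal torus of $SU_n$, and this torus contains $Z$.

\begin{lemma}\label{reducible}\sl
Every proper complex subalgebra $\fj\subset\fg$ of codimension at most $n$ lies in some $\fp_V$.
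\end{lemma}

\begin{pf}
Otherwise $\fj$ is semisimple by (A). This is impossible for $n=2$, where $\dim\fj$ is 1 or 2. For $n\ge3$ write $\fg=\fj\oplus\fm$ with $[\fj,\fm]\subset\fm$. The non-zero subspace $\fm+[\fm,\fm]$ is stable under $\fj$ and contains $[\fm,\fg]$. It is therefore an ideal, and so equals $\fg$. Hence $n^2-1\le n+n(n-1)/2$, which is false for $n\ge3$.
\end{pf}

\begin{lemma}\label{center}\sl
If $\codim\fj_p<n-1$, then $SU_n$ fixes $p$. A point is regular if and only if it is not fixed by $Z$. In particular, $M\setminus M^0$ is a proper analytic subset, and $M^0$ is connected and dense.
\end{lemma}

\begin{pf}
Let $\codim\fj_p\le n-1$. By Lemma \ref{reducible}, either $\fj_p=\fg$ and $SU_n$ fixes $p$, or $\fj_p$ is some $\fp_V$ of codimension $n-1$ and $Z$ fixes $p$ by (\ref{torus}). On the other hand, if $Z$ fixed a regular point $p$, then by (\ref{ad}) it would act trivially on $T_p(M)$, contrary to (B).
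\end{pf}

We now consider the lines preserved by the isotropy algebras. They form the $SU_n$-invariant set
$$
\tilde M:=\{(p,\ell)\in M^0\times\CP^{n-1}:\fj_p\subset\fp_\ell\}.
$$

\begin{proposition}\label{cover}\sl
After passing to the conjugate action if necessary (which happens only for $n\ge3$), $\tilde M$ is a complex submanifold and $\tilde M\to M^0$ is an unbranched holomorphic covering. It has one sheet if $n\ge3$, and one or two sheets if $n=2$.
\end{proposition}

\begin{pf}
Let $p\in M^0$. If $n=2$, then $\fj_p$ is spanned by a non-zero traceless matrix, which has one or two eigenlines.

Let $n\ge3$. By Lemma \ref{reducible}, $\fj_p\subset\fp_V$ for some $V$. Every such inclusion is strict by (\ref{torus}) and Lemma \ref{center}, so $V$ is a line or a hyperplane. Suppose that also $\fj_p\subset\fp_W$ with $W\ne V$. Since $\fp_V\cap\fp_W$ has codimension at least $n$, it equals $\fj_p$. By (\ref{torus}), neither of $V,W$ contains the other. The $SL_n(\CC)$-orbit of the pair $(V,W)$ is then open in a product of two projective spaces, so $n=\codim(\fp_V\cap\fp_W)=2(n-1)$, a contradiction. Thus $V$ is unique. Passing to the conjugate action replaces $\fj_p$ by its transpose, so we may assume that $V$ is a line for one chosen $p$.

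For any $n\ge2$ and any regular $p$, the map $g\mapsto gp$ given by the local action of $SL_n(\CC)$ is a submersion at the identity. By (\ref{ad}), for $x$ near $p$ we have $\fj_x=g(x)\fj_pg(x)^{-1}$ with $g(x)$ holomorphic in $x$. As $M^0$ is connected, the isotropy algebras of all regular points are conjugate. Moreover, over a neighborhood of $p$ the set $\tilde M$ is the disjoint union of the graphs of the maps $x\mapsto g(x)\ell$, where $\ell$ runs over the lines preserved by $\fj_p$.
\end{pf}

\section{Case of Fibered Manifolds}

We say that $M$ is {\it fibered} if an equivariant holomorphic map $\phi:M\to\CP^{n-1}$ is given. Let $o:=(1:0:\dots:0)\in\CP^{n-1}$. Its isotropy subgroup is
$$
L:=\{\diag(a,B): B\in U_{n-1},\ a=1/\det B\}.
$$
The algebra $\fp_o$ is spanned over $\CC$ by the Lie algebra of $L$ and the matrix units $E_{12},\dots,E_{1n}$.

Since $SU_n$ is transitive on $\CP^{n-1}$, we have $\fg=\mathfrak{su}_n+\fp_o$, the map $\phi$ is a submersion, and the {\it fiber} $F:=\phi^{-1}(o)$ is a Riemann surface. The map $(g,x)\mapsto gx$ identifies $SU_n\times_LF$ with $M$ as a smooth manifold. As $L$ and $M$ are connected, so is $F$. For $A\in\fp_o$ the field $A_M$ is tangent to $F$, and we denote its restriction by $A_F$.

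We first compute these data in three examples. Points of $\CP^n$ are written as $(z_0:z)$ with $z\in\CC^n$, the space $\CC^n$ is identified with $\{z_0=1\}$, and $[z]$ is the line spanned by $z$. In each example $\phi$ is induced by $(z_0:z)\mapsto[z]$.

\begin{example}\label{models}\rm\hfill

(I). Let $\widehat{\CP^n}$ be the blow-up of $\CP^n$ at $0\in\CC^n$, and let $\ZZ_m$ act on it by multiplying $z$ by the $m$th roots of unity. The quotient $\widehat{\CP^n}/\ZZ_m$ is a $\CP^1$-bundle over $\CP^{n-1}$. Its fiber has the coordinate $w=z_1^m$, in which $L$ acts by
\begin{equation}
\diag(a,B):\ w\mapsto a^mw,\label{rotation}
\end{equation}
and all the fields $(E_{1j})_F$, $j\ge2$, vanish.

(II). For $d\in\CC^*$, $|d|\ne1$, let $M_d^n$ be the Hopf manifold $(\CC^n\setminus\{0\})/(z\sim dz)$. The fiber of $M_d^n/\ZZ_m$ is the torus $\CC^*/(w\sim d^mw)$, where $w=z_1^m$. Again $L$ acts by (\ref{rotation}) and all $(E_{1j})_F$ vanish.

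(III). Let $n=2$. For $z\ne0$ put $z^*:=(-\overline{z_2},\overline{z_1})/|z|^2$. This vector is determined by the conditions $z^*\perp z$ and $\det(z,z^*)=1$, so the map
$$
\pi:\CP^2\setminus\{0\}\to\CP^1\times\CP^1,\qquad
\pi(z_0:z):=([z],[u]),\quad u:=z+z_0^2z^*,
$$
is well-defined and equivariant. Its composition with the Segre embedding $([z],[u])\mapsto(\det(z,u):z_1u_1:z_2u_2:z_2u_1)$ is Rossi's map \cite{Ro} in the form given in \cite{IK2}. Over $o$ we have
\begin{equation}
\pi(1:w:0)=(o,(w^2:1)),\qquad 0<|w|\le\infty.\label{square}
\end{equation}
By equivariance, $\pi$ is a double covering of the set of non-orthogonal pairs of lines, branched over the diagonal. {\it Rossi's manifold} $\cX$ is $\CP^2\setminus\{0\}$ with the complex structure of this branched covering. (Near $(0:1:0)$, with $z_1=1$, holomorphic coordinates are $z_2$ and the square root $z_0/\sqrt{u_1}$ of $u_2/u_1-z_2$.) The structure is $SU_2$-invariant, and $\phi$ is holomorphic, being the first component of $\pi$.

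By (\ref{square}), the fiber is $\CP^1\setminus\{0\}$ with the coordinate $w=z_1$, and $L$ acts by (\ref{rotation}) with $m=1$. Since $\exp(tE_{12})$ sends $(w^2:1)$ to $(w^2+t:1)$, we have
$$
(E_{12})_F=\frac1{2w}\frac{\partial}{\partial w}.
$$
\end{example}

The next lemma shows that a fibered manifold is determined by the fields $A_F$.

\begin{lemma}\label{induce}\sl
Let $M$ and $M'$ be fibered, with fibers $F$ and $F'$. Let $h:F\to F'$ be an injective holomorphic map that takes $A_F$ to $A_{F'}$ for all $A\in\fp_o$. Then $h$ extends to an equivariant biholomorphic map of $M$ onto a domain in $M'$, commuting with the projections to $\CP^{n-1}$.
\end{lemma}

\begin{pf}
As $L$ is connected, $h$ is $L$-equivariant. Hence $f(gx):=gh(x)$, for $g\in SU_n$ and $x\in F$, defines a smooth injective equivariant map that commutes with the projections.

Let $x\in F$. The identity $df(A_M(x))=A_{M'}(f(x))$ holds for $A\in\mathfrak{su}_n$ by equivariance and for $A\in\fp_o$ by assumption, hence for all $A\in\fg$. So $d_xf$ is complex-linear on the subspace $\{A_M(x):A\in\fg\}$. It is also complex-linear on $T_x(F)$, and these two subspaces span $T_x(M)$. By equivariance $f$ is holomorphic everywhere. Being injective, it is biholomorphic onto a domain.
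\end{pf}

To find the possible fibers we use a consequence of the uniformization theorem (see \cite{FK}, IV.6 and V.4).
\smallskip

\noindent(C) {\sl A connected Riemann surface with non-discrete automorphism group is $\CP^1$, $\CC$, a disk, an annulus $\{r<|w|<R\}$ with $0\le r<R\le\infty$, or a torus. In a suitable coordinate, a non-trivial compact connected group of its automorphisms is $PSU_2$ acting on $\CP^1$, or the group of rotations $w\mapsto e^{it}w$, or a group of translations of a torus.}

\begin{theorem}\label{fibered}\sl
A fibered manifold $M$ is equivariantly biholomorphic to an invariant domain in $\widehat{\CP^n}/\ZZ_m$, or to $M^n_d/\ZZ_m$, or, if $n=2$, to an invariant domain in $\cX$. Here $(m,n)=1$, and the equivalence commutes with the projections to $\CP^{n-1}$.
\end{theorem}

\begin{pf}
An element of $Z$ that is trivial on $F$ is trivial on $M=SU_n\cdot F$. So $Z\subset L$ acts effectively on $F$, and (C) applies to the image of $L$.

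This image is not $PSU_2$. Otherwise $M$ would be homogeneous and all its points regular, whereas the cyclic group $Z$ would have a fixed point in $F=\CP^1$. The image is therefore abelian, and it is a circle because $L/[L,L]\simeq U_1$. A circle of translations of a torus $\CC/\Lambda$ has the form $\RR\omega/\ZZ\omega$ with $\omega\in\Lambda$ primitive, and acts by rotations in the coordinate $w=\exp(2\pi i\zeta/\omega)$, $\zeta\in\CC$.

Thus $F$ is a rotation-invariant domain in $\CP^1$ or a torus $\CC^*/(w\sim qw)$ with $|q|\ne1$, and $L$ acts on $w$ by a non-trivial character. Every character of $L$ is a power of $a$. Replacing $w$ by $1/w$ if necessary, we obtain (\ref{rotation}) with $m\ge1$. Since $Z$ acts effectively, $(m,n)=1$.

It remains to find the fields $(E_{1j})_F$. If $n\ge3$, there is $g=\diag(1,\pm1,\dots,\pm1)\in L$ with $gE_{1j}g^{-1}=-E_{1j}$. As $g$ is trivial on $F$, formula (\ref{ad}) gives $(E_{1j})_F=0$.

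If $n=2$, write $(E_{12})_F=e(w)\,\partial/\partial w$. Formula (\ref{ad}) with $g=\diag(a,1/a)$ reads
\begin{equation}
e(a^mw)=a^{m-2}e(w),\qquad|a|=1.\label{weight}
\end{equation}
So $w^k$ can occur in the Laurent series of $e$ only if $mk=m-2$. Since $m$ is odd, this forces $m=1$ and $k=-1$. Hence either $e=0$, or $m=1$ and $e=c/w$ with $c\ne0$.

If all $(E_{1j})_F$ vanish, the coordinate $w$ embeds $F$ in the fiber of Example \ref{models} (I), or identifies it with the fiber of (II) for $d^m=q$. Otherwise $(E_{12})_F=c\,w^{-1}\partial/\partial w$. This field has a pole at $0$ and is not invariant under $w\mapsto qw$ for $|q|\ne1$, so $F$ is a domain in $\CP^1\setminus\{0\}$. Rescaling $w$ makes $c=1/2$, and then $w$ embeds $F$ in the fiber of (III). In each case the embedding respects the action of $L$ and the fields $(E_{1j})_F$, so Lemma \ref{induce} applies.
\end{pf}

\section{Classification of Actions without Fixed Points}

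To pass from $M^0$ to $M$ we need two standard facts on analytic sets and meromorphic maps (see \cite{C}, \S5, and \cite{Re}).
\smallskip

\noindent(D) {\sl If $\Sigma$ and $S$ are analytic subsets of a complex manifold, then the closure of an irreducible component of $\Sigma\setminus S$ is analytic. If a holomorphic map to $\CP^N$ is defined off a proper analytic subset of a connected complex manifold, and its graph has analytic closure, then the points to which it does not extend holomorphically form an analytic set of codimension at least two.}

\begin{proposition}\label{exists}\sl
If $SU_n$ has no fixed point in $M$, then $M$ is fibered, possibly after passing to the conjugate action when $n\ge3$.
\end{proposition}

\begin{pf}
Choose the action as in Proposition \ref{cover}. We first show that the covering $\tilde M\to M^0$ is trivial. If it is not, then $n=2$, the manifold $\tilde M$ is connected, and each of its isotropy algebras preserves two lines. The action on $\tilde M$ is effective, and $\tilde M$ is fibered by $(p,\ell)\mapsto\ell$, so Theorem \ref{fibered} applies to it. In Example \ref{models} (I) and (II) the isotropy algebras along the fiber contain $E_{12}$, which has only one eigenline. Hence $\tilde M$ is a domain in $\cX$. All its points are regular, so it misses the line at infinity, which is fixed by $Z$.

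For $z\in\tilde M$ the two lines preserved by $\fj_z$ are the components $[z]$ and $[z+z^*]$ of $\pi(1:z)$. The angle between them has tangent $|z|^{-2}$, so $\fj_z$ determines $|z|$. The covering involution $\sigma$ is equivariant and preserves isotropy algebras. Therefore $\sigma(z)=gz$ for some $g\in SU_2$, and $z=\sigma(gz)=g^2z$. Since $SU_2$ acts freely on $\CC^2\setminus\{0\}$, we get $g^2={\rm id}$, that is, $g=\pm{\rm id}$. Then $[\sigma(z)]=[z]$, although $\sigma$ interchanges the two lines. This contradiction shows that the covering is trivial.

A connected component of $\tilde M$ is thus the graph of a holomorphic map $\phi:M^0\to\CP^{n-1}$. This map is equivariant because $SU_n$ is connected. To extend it, consider
$$
\Sigma:=\bigl\{(p,\ell)\in M\times\CP^{n-1}:\dim\{A_M(p):A\in\fp_\ell\}\le1\bigr\}.
$$
The spaces $\fp_\ell$ form a holomorphic vector bundle over $\CP^{n-1}$, so $\Sigma$ is locally given by the vanishing of holomorphic $2\times2$ minors. For regular $p$ we have $\dim\fp_\ell=\dim\fj_p+1$, so $(p,\ell)\in\Sigma$ exactly when $\fj_p\subset\fp_\ell$. In other words, $\tilde M$ is the part of $\Sigma$ lying over $M^0$.

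By (D), $\phi$ extends holomorphically outside an analytic set $I$ of dimension at most $n-2$, consisting of the points to which it does not extend. This set is $SU_n$-invariant. At a smooth point $p$ of $I$ all the vectors $A_M(p)$ are tangent to $I$, so $\codim\fj_p\le n-2$, and $p$ is a fixed point by Lemma \ref{center}. Hence $I$ is empty. The extended map is equivariant by continuity.
\end{pf}

We name the invariant domains in our examples as in \cite{IK2}.

\begin{definition}\sl
For $0\le r<R\le\infty$ put $S^n_{r,R}:=\{z\in\CC^n:r<|z|<R\}$, and let $\widetilde{S^n_{r,\infty}}\subset\CP^n$ be $S^n_{r,\infty}$ together with the hyperplane at infinity. For $n=2$, the same sets regarded as domains in $\cX$ are written $\fS^2_{r,R}$ and $\widetilde{\fS^2_{r,\infty}}$. For $0<\rho<\infty$, $\fS^3_\rho$ is the hypersurface $\{|z|=\rho\}$ in $\cX$. Finally, $\widehat{B^n}$ and $\widehat{\CC^n}$ are the preimages in $\widehat{\CP^n}$ of the unit ball $B^n$ and of $\CC^n$.
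\end{definition}

\begin{theorem}\label{main}\sl
Let $SU_n$ act effectively, by biholomorphic maps and without fixed points, on a connected complex manifold $M$ of dimension $n\ge2$. Then there is a biholomorphic map, equivariant or (only for $n\ge3$) antiequivariant, from $M$ onto one of the following manifolds with its standard action:
\smallskip

\noindent\begin{tabular}{lll}
(i) $S^n_{r,R}/\ZZ_m$, & (ii) $M^n_d/\ZZ_m$, & (iii) $\fS^2_{r,R}$ $(n=2)$,\\[4pt]
(iv) $\widehat{B^n}/\ZZ_m$, & (v) $\widehat{\CC^n}/\ZZ_m$, & (vi) $\widehat{\CP^n}/\ZZ_m$,\\[4pt]
(vii) $\widetilde{S^n_{r,\infty}}/\ZZ_m$, & (viii) $\widetilde{\fS^2_{r,\infty}}$ $(n=2)$, &
\end{tabular}
\smallskip

\noindent where $0\le r<R\le\infty$, $d\in\CC^*$, $|d|\ne1$, $m\in\NN$ and $(m,n)=1$.

There is no complex hypersurface orbit in cases (i)--(iii), there are two in case (vi), and there is one in each remaining case. Such orbits are biholomorphic to $\CP^{n-1}$. Every other orbit is a real hypersurface, CR-equivalent to some $\fS^3_\rho$ in cases (iii) and (viii), and to the lens manifold $S^{2n-1}/\ZZ_m$ otherwise. These equivalences of orbits are likewise equivariant or (only for $n\ge3$) antiequivariant.
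\end{theorem}

\begin{pf}
By Proposition \ref{exists} and Theorem \ref{fibered}, $M$ is equivalent to (ii) or to an invariant domain in $\widehat{\CP^n}/\ZZ_m$ or $\cX$. In the last two manifolds the orbits are the level sets of $|z|$, which ranges over $[0,\infty]$ and $(0,\infty]$ respectively. Invariant domains correspond to relatively open subintervals. The intervals $(r,R)$ give (i) and (iii), the intervals $[0,R)$ give (v) or, after a dilation, (iv), the interval $[0,\infty]$ gives (vi), and the intervals $(r,\infty]$ give (vii) and (viii).

The levels $0$ and $\infty$ are copies of $\CP^{n-1}$. The other levels are the hypersurfaces $\fS^3_\rho$ in $\cX$ and dilates of $S^{2n-1}/\ZZ_m$ in $\widehat{\CP^n}/\ZZ_m$. The orbits in (ii) are embedded images of these dilates.
\end{pf}

\begin{remark}\rm
The arXiv version of \cite{IK2} states (vii) and (viii) with $r>0$. The value $r=0$ has to be allowed. For example, $\CP^n\setminus\{0\}$ is non-compact and its complex orbit has positive normal bundle, so it can only belong to (vii) or (viii). All the fields $A_M$ on it are complete, whereas for $r>0$ the field $w\,\partial/\partial w$ on the fiber is not.
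\end{remark}

\section{Case of Fixed Point}

\begin{theorem}\label{fixed}\sl
Let $SU_n$ act effectively, by biholomorphic maps and with a fixed point, on a connected complex manifold $M$ of dimension $n\ge2$. Then there is a biholomorphic map, equivariant or (only for $n\ge3$) antiequivariant, from $M$ onto $B^n$, $\CC^n$ or $\CP^n$ with the standard action.
\end{theorem}

\begin{pf}
Let $p$ be a fixed point. By (B), the action is linear near $p$ and faithful on $T_p(M)$. Choose an invariant Hermitian product on $T_p(M)$. The image of $SU_n$ lies in the special unitary group of this product, since $SU_n$ has no non-trivial characters, and equals it by dimension. Hence the fixed points are isolated, and $SU_n$ is transitive on the lines in $T_p(M)$.

Blow up all the fixed points. The action lifts to the resulting manifold $\widehat M$ and has no fixed points there, so Theorem \ref{main} applies. Each exceptional divisor is a complex hypersurface orbit with normal bundle $\mathcal O(-1)$.

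In $\widehat{\CP^n}/\ZZ_m$ the orbits $|z|=0$ and $|z|=\infty$ have normal bundles $\mathcal O(-m)$ and $\mathcal O(m)$. In $\cX$ the line at infinity has normal bundle $\mathcal O(1)$, since its square is the normal bundle of the diagonal in $\CP^1\times\CP^1$. Therefore there is only one fixed point, $m=1$, and $\widehat M$ is equivalent to $\widehat{B^n}$, $\widehat{\CC^n}$ or $\widehat{\CP^n}$ by a map that matches the exceptional divisors. This map descends to a homeomorphism of $M$ onto $B^n$, $\CC^n$ or $\CP^n$ with the same equivariance property. It is biholomorphic off one point, hence everywhere by the Riemann extension theorem.
\end{pf}

\begin{remark}\rm
Equation (\ref{weight}) explains why only one non-standard complex structure occurs. Besides $(m,k)=(1,-1)$, the equation $mk=m-2$ has just one solution with $m\ge1$, namely $(2,0)$. It corresponds to the target $\CP^1\times\CP^1$ of Rossi's map, on which the action of $SU_2$ is not effective.
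\end{remark}

\end{document}
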